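\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\opt}{opt}

\begin{document}
\title{Setting Spanning Tree Parameters by Example\\ in Deterministic Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the inverse parametric minimum spanning tree problem, the $m$ edge weights of an $n$-vertex graph are linear functions of $d$ parameters, and one seeks parameter values that make a given spanning tree minimum. For fixed $d$, Eppstein solved this problem in $O(m)$ expected time and in $O(m\log n\log_{m/n}n)$ worst case time. We give a deterministic algorithm with running time $d^{O(d)}m$, which is optimal for every fixed $d$. In the same time it can optimize a linear function, or the distance from a given point, over the parameter settings that make the tree minimum.
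\end{abstract}

\section{Introduction}

Suppose that a network operator has chosen a routing tree by hand, and that we know the delay, loss rate, and price of every link. Is there a weighted sum of these measurements under which the operator's choice is a minimum spanning tree? If so, how quickly can we find it?

Eppstein~\cite{Epp} formalized this question as the {\em inverse parametric minimum spanning tree problem}. The input is a graph with $n$ vertices and $m$ edges, a spanning tree $T$, and for each edge $e$ a weight $w_e(p)$ that depends linearly on a vector $p\in\R^d$. The task is to find $p$ for which $T$ is the unique minimum spanning tree, or to show that there is none. A {\em swap} is a pair $(e,f)$ in which $f$ is a non-tree edge and $e$ lies on the tree path between the endpoints of $f$. We need $w_e(p)<w_f(p)$ for every swap, so the problem is a linear program in $d$ variables, but it may have $\Theta(mn)$ constraints.

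For constant $d$, Eppstein showed that random sampling solves this program in linear expected time. His deterministic algorithm is slower by up to two logarithmic factors. We show that linear time is possible without randomness.

\subsection{New Results}

Our results are as follows.

\begin{itemize}
\item The inverse parametric minimum spanning tree problem can be solved deterministically in time $d^{O(d)}m$ (Theorem~\ref{main} and Corollary~\ref{unique}). For infeasible inputs the algorithm returns at most $d+1$ swaps that prove infeasibility.

\item In the same time we can find a {\em best} parameter setting. This may be the one closest to a prior estimate, the one minimizing a linear function within a box, or the unit vector that separates $T$ most widely from the other spanning trees.

\item The method extends to other optimization problems when the input consists of many small examples. For fixed $d$, fitting the parameters to $N$ examples, each of which can be checked in time $\tau$, takes deterministic time $O(N\tau)+\tau^{O(d)}$ (Theorem~\ref{examples}).
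\end{itemize}

Linear dependence on $m$ is optimal, since the input must be read. As for the dependence on $d$, any linear inequality can be encoded by two parallel edges~\cite{Epp}, so our problem includes ordinary linear programming. The best published deterministic linear time bounds we know for that special case also have the form $d^{O(d)}m$~\cite{CM,ChanLP}, though with a smaller constant in the exponent.

We use the usual model for these problems: a RAM with $O(\log m)$-bit words and unit cost arithmetic and comparisons on real numbers. We assume nothing about general position or the sizes of the coefficients.

\subsection{Relation to Previous Work}

Both of Eppstein's algorithms adapt the sampling methods of Clarkson~\cite{Cla}. Chan later derived the $O(m)$ expected bound from a general randomized technique for implicit linear programs; see Chan, Har-Peled, and Jones~\cite[Corollary 4.8]{CHJ}. We know of no earlier improvement to the deterministic bound of $O(m\log n\log_{m/n}n)$.

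For fixed weights, a minimum spanning tree can be verified in deterministic linear time~\cite{Kom,DRT,King,Hag}. By recent work of Khanna, Putterman, and Song it can also be constructed in that time (see~\cite[Section 22]{GH}), but we do not use this. The difficulty in the inverse problem is that a search for $p$ makes many tests, and in linear time only a constant number of them can examine the whole graph.

Several of our ingredients are well known. We use Megiddo's parametric search~\cite{Meg83} and his recursion on the dimension~\cite{Meg84}, Cole's weighting of pending comparisons~\cite{Cole}, Meiser's point location method~\cite{Mei}, and the $\epsilon$-nets of Chazelle and Matou\v{s}ek~\cite{CM}. Our tree partition is of the kind used in~\cite{Fre,DRT}, and we recover from wrong answers by backtracking, as Feige et al.~\cite{FRPU} do for noisy search. The new ingredient is a deterministic rule for choosing a small part of the input for each test (Lemma~\ref{sample}), together with a proof that few of these partial tests can mislead the search.

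\section{Minimum Spanning Trees}

It is convenient to replace each non-tree edge by its tree path, and to allow constant terms in the weights.

\begin{defn}
An {\em instance} consists of a tree and a list of paths in it, each given by its endpoints. Every tree edge and every path has a weight that is an affine function on $\R^d$. The {\em size} $m$ of the instance is the number of edges plus the number of paths. Its {\em constraints} are the inequalities $w_e(p)\le w_f(p)$, one for each path $f$ and each edge $e$ on $f$.
\end{defn}

A spanning tree is minimum at $p$ exactly when $p$ satisfies the constraints of the corresponding instance. We return to uniqueness in Corollary~\ref{unique}. Any single affine inequality is an instance with one edge and one path, and several instances can be combined into one by identifying a vertex from each. We assume throughout that $d\ge2$.

Our plan is to simulate a verification algorithm at the unknown optimal parameter setting, in polylogarithmically many rounds. Each round asks on which side of a few hyperplanes the optimum lies. We answer by solving problems of lower dimension on a small part of the instance, and we back up when an earlier answer appears to have been wrong.

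\subsection{Bases and Nets}

We allow two kinds of objective. In the first, the domain is $P=\R^d$ and $\phi$ is the squared distance from a given point. In the second, $P$ is a given closed bounded box and $\phi$ is linear. We compare points by the pair $(\phi(p),\|p\|^2)$, lexicographically, and write $p\prec q$ when $p$ has the smaller pair (is {\em better}) and $p\preceq q$ when it is at least as good. Every nonempty closed polyhedron in $P$ has a unique best point. Since both functions in the pair are convex, every point of a segment is at least as good as the worse endpoint.

We will work within a flat (affine subspace) $A$ of $\R^d$. For a finite set $C$ of non-strict affine inequalities, let $\opt(C)$ be the best point of $P\cap A$ satisfying $C$. If there is none, $\opt(C)=\infty$, which is worse than every point. A {\em basis} of $C$ is a subset $B$ of at most $d+1$ inequalities with $\opt(B)=\opt(C)$. One always exists, by Helly's theorem applied to $C$ and the convex set $\{p\in P\cap A: p\prec\opt(C)\}$. Any point of $P\cap A$ that is better than $\opt(C)$ violates a member of every basis.

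We use two published results. The second is the $\epsilon$-net construction of~\cite{CM}, specialized to a range space with a subsystem oracle of dimension $O(d)$.

\begin{lemma}[King \cite{King}, Hagerup \cite{Hag}]\label{maxima}
Given a tree with totally ordered edges and a list of paths in it, one can find the largest edge on every path in deterministic linear time and space, accessing the order only by comparisons.
\end{lemma}

\begin{lemma}[Chazelle and Matou\v{s}ek \cite{CM}]\label{net}
Given a list of $N$ linear forms in at most $d+1$ variables, and $\epsilon$ with $1/\epsilon=d^{O(1)}$, one can find in deterministic time $d^{O(d)}N$ a sublist $R$ of size $d^{O(1)}$ with the following property. For all vectors $u$ and $v$, if more than $\epsilon N$ of the forms $a$ satisfy $a(u)>0>a(v)$, then some member of $R$ does.
\end{lemma}

We identify an affine function of $p$ with a linear form in $(1,p)$. Taking $v=-u$, we see that Lemma~\ref{net} also supplies nets for the sets of inequalities violated by a point. This gives the following standard consequence~\cite{Cla,CM}, whose proof we include to cover both of our objectives.

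\begin{lemma}\label{explicit}
The optimum and a basis of $N\ge1$ explicitly listed inequalities can be found in deterministic time $d^{O(d)}N$.
\end{lemma}

\begin{proof}
The optimum is the best point of the flat defined by the inequalities and faces of $P$ that are tight at it. So if $N=d^{O(1)}$, we can find the optimum and a basis by trying all subsets of at most $d+1$ of these.

Otherwise, compute a net $R$ with $\epsilon=1/(4(d+2)^2)$; we may assume $|R|\le N/(4(d+2))$. Starting from $S=\emptyset$, repeatedly solve $R\cup S$ recursively and add to $S$ the inequalities violated by its optimum. Stop when there are none or the optimum is $\infty$. Each addition has size at most $\epsilon N$ and includes a new member of any fixed basis. So there are at most $d+2$ recursive calls, of total size at most $N/2$.
\end{proof}

\subsection{Sampling Without Randomness}

Consider the following game between a {\em scheduler} and an opponent. There is a set $\Sigma$ of {\em labels}, and a supply of $M$ time {\em slots} numbered $0,\ldots,M-1$. In turn $t$, the opponent takes a nonempty {\em block} consisting of the next several unused slots. The scheduler then {\em selects} a set $\Sigma_t\subseteq\Sigma$. Finally, the opponent may report a point $p_t\in\R^d$.

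In our application each label stands for a group of constraints, and $p_t$ satisfies all the selected groups. We want to select each group only a few times on average, and yet ensure that {\em every} constraint is satisfied most of the time.

\begin{lemma}\label{sample}
For any prime $M>d$ there is a set of $M^{O(d)}$ labels, and a deterministic scheduler running in total time $M^{O(d)}$, such that the following hold against every opponent.
\begin{enumerate}
\item[(i)] Let $\sigma$ be a label and $a$ an affine function such that $a(p_t)\le0$ for every reported point with $\sigma\in\Sigma_t$. Then the blocks with $a(p_t)>0$ have total length at most $M/(6(d+1))$.
\item[(ii)] $\sum_t|\Sigma_t|=O(d^5|\Sigma|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=5d+18$, and for $\ell\ge1$ let
$$\epsilon_\ell=\frac{2^{-\ell}}{12(d+1)},\qquad s_\ell=\Bigl(\frac{d+1}{\epsilon_\ell}\Bigr)^2.$$
A label is a sequence $\sigma=(\alpha_1,\beta_1,\ldots,\alpha_r,\beta_r)$ of residues modulo $M$. Its {\em sample at level $\ell$} is the following union of $r$ arithmetic progressions:
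$$S_\ell(\sigma)=\{(\alpha_h+i\beta_h)\bmod M : 1\le h\le r,\ 1\le i\le s_\ell\}.$$
Every label starts at level~1. A label $\sigma$ at level $\ell$ is selected if the current block meets $S_\ell(\sigma)$, or if the block is longer than $\epsilon_\ell M$, or if $s_\ell>M$.

At the end of each turn we consider the blocks taken while $\sigma$ has been at its current level $\ell$. We {\em promote} $\sigma$ to level $\ell+1$ if there is an affine function $a$ such that those of these blocks with $a(p_t)>0$ have total length more than $\epsilon_\ell M$, and $\sigma$ was selected in none of them. This can be tested by listing all sign patterns of affine functions on the reported points. The patterns are the faces of an arrangement of at most $M$ hyperplanes in $\R^{d+1}$, so the total time is $M^{O(d)}$.

To prove (i), call a block {\em positive} if $a(p_t)>0$. Among the blocks taken while $\sigma$ is at level $\ell$, set aside the last. The positive ones among the rest have total length at most $\epsilon_\ell M$, or $\sigma$ would have been promoted sooner. If the last block is positive, then $\sigma$ was not selected in it, so it too has length at most $\epsilon_\ell M$. The total over all levels is at most $\sum_\ell2\epsilon_\ell M=M/(6(d+1))$.

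To prove (ii), fix the complete history of the game, and give each slot the point reported for its block, if any. For an interval $J$ of slots and an affine function $a$, let $Z(J,a)$ be the set of slots in $J$ having a point at which $a$ is positive. Fix a level $\ell$ with $s_\ell\le M$; no label is promoted from any other level. Write $s=s_\ell$ and $S=S_\ell(\sigma)$. If $\sigma$ is promoted from this level, then some set $Z(J,a)$ of more than $\epsilon_\ell M$ slots is disjoint from $S$. We claim that such a set exists for at most a $1/s^2$ fraction of the labels. The argument combines the counting method of Clarkson and Shor~\cite{CS} with two-point sampling~\cite{CG}.

We first replace $Z(J,a)$ by a set with a short description. Choose a closed orthant containing the coefficient vector of $a$. The functions in this orthant that are nonpositive at the points of all slots in $S\cap J$ form a pointed polyhedral cone containing $a$. Thus $a$ is a sum of at most $d+1$ functions on extreme rays of the cone. Wherever $a$ is positive, so is one of the summands. Hence some summand $a'$ satisfies
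$$|Z(J,a')|>\epsilon_\ell M/(d+1)=M/\sqrt s,$$
and $Z(J,a')$ is disjoint from $S$. Extend $J$ in both directions, as far as possible without adding a slot of $S$, to an interval $J'$. Then $Z(J',a')$ is still disjoint from $S$.

Name the members of $S$ by their indices $(h,i)$. Each end of $J'$ is adjacent to a member of $S$ or is an end of the whole range. Up to positive scaling, $a'$ is determined by a sign and $d$ independent equations. Each equation says either that one coefficient is zero or that $a'$ vanishes at the point of one member of $S$. Therefore $Z(J',a')$ has one of at most
$$2(rs+d+1)^d(rs+1)^2\le(2rs)^{d+3}\le s^{2d+6}$$
descriptions, each of which mentions at most $d+2$ of the progressions.

Now fix a description, choose $\sigma$ uniformly from $\Sigma$, and condition on the progressions that the description mentions. This determines the described set $Z$, if there is one. Suppose that $|Z|>M/\sqrt s$. The $s$ terms of any other progression are uniform and pairwise independent, so by Chebyshev's inequality they all miss $Z$ with probability at most $1/\sqrt s$. There are at least $r-d-2=4d+16$ other progressions, and they are independent, so they all miss $Z$ with probability at most $s^{-2d-8}$. Summing over descriptions proves the claim.

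While a label is at level $\ell$, it is selected at most $rs_\ell+1/\epsilon_\ell\le2rs_\ell$ times. This also holds when $s_\ell>M$, because there are at most $M$ turns. By the claim, the average number of selections per label is at most
$$2r\Bigl(s_1+\sum_{\ell\ge1}\frac{s_{\ell+1}}{s_\ell^2}\Bigr)=O(d^5).\qedhere$$
\end{proof}

\subsection{Verification at an Unknown Point}

Fix a flat $A$ of dimension $k\ge1$. A {\em cell} is a nonempty subset of $A$ defined by at most $k+1$ strict inequalities $g>0$. The functions $g$ are affine and nonconstant on $A$, and we call them the {\em walls} of the cell. The flat $A$ itself is a cell without walls. A cell {\em resolves} an affine function if that function has the same sign (possibly zero) throughout the cell. The next lemma is a weighted form of one step of Meiser's method~\cite{Mei}.

\begin{lemma}\label{locate}
Suppose we are given a cell $\Delta$ containing an unknown point $p$, and $N\ge1$ affine functions with positive costs. There is a deterministic procedure, taking time $d^{O(d)}N$, that asks for the signs at $p$ of $d^{O(1)}$ affine functions nonconstant on $A$. Unless some answer is zero, it returns a cell $\Delta'$ with $p\in\Delta'\subseteq\Delta$ that resolves functions making up at least half of the total cost, together with their signs.
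\end{lemma}

\begin{proof}
Choose coordinates on $A$, and view affine functions as linear forms evaluated at $x=(1,p)\in\R^{k+1}$. The sign of a function constant on $A$ is known without asking. If the total cost is $W$, replace each function of cost $c$ by $\lceil cN/W\rceil$ copies, making at most $2N$ in all. Let $R$ be a net for these copies with $\epsilon=1/(4(d+1)^2)$.

Let $H$ consist of the nonzero forms in $R$, the walls of $\Delta$, and the $k+1$ coordinate forms. Find their signs at $x$, and negate forms as necessary so that all are positive there. The cone $F_0=\{u: g(u)\ge0\mbox{ for all }g\in H\}$ is pointed and contains $x_0=x$. While $F_i\ne\{0\}$, choose a vector $v_i$ on an extreme ray of $F_i$. Among the $g\in H$ with $g(v_i)>0$, find one, $g_i$, minimizing $g(x_i)/g(v_i)$, and set
$$x_{i+1}=x_i-\frac{g_i(x_i)}{g_i(v_i)}\,v_i,\qquad F_{i+1}=F_i\cap\{g_i=0\}.$$
Then $x_{i+1}\in F_{i+1}$. Each $x_i$ is a known linear function of $x$, so $g_i$ can be found with $|H|$ sign queries. An extreme ray can be found by exhaustive search in time $d^{O(d)}$.

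The vectors $v_i$ are linearly independent, since $g_i$ is positive on $v_i$ and zero on all later ones. When the process ends, $x$ is a nonnegative combination of them. Extend them to a basis of $\R^{k+1}$, and find the signs of the coordinates of $x$ in this basis. If none is zero, there must be $k+1$ vectors $v_i$, and $x$ lies in the interior of the cone they span. This interior defines $\Delta'$. Every member of $H$ is positive on it, so $\Delta'\subseteq\Delta$.

A form $a$ is resolved unless $a(v_i)>0>a(v_j)$ for some $i$ and $j$. No member of $R$ has this property, so at most $(d+1)^2\epsilon\cdot2N=N/2$ copies have it. The corresponding functions have total cost at most $W/2$.
\end{proof}

We next partition an instance of size $m$. Let $b=\lceil\log_2^3m\rceil$, and assume $m\ge b$. Root the tree and process it from the bottom up. Mark a vertex if it and the unmarked descendants connected to it through unmarked vertices number at least $b$. Then mark the root and all least common ancestors of marked vertices. In total $O(m/b)$ vertices are marked.

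A {\em spine} is the path from a marked vertex to its nearest marked proper ancestor. The spines are edge-disjoint and form a subtree, the {\em skeleton}. A {\em cluster} is a connected component of unmarked vertices together with its incident edges. The component has fewer than $b$ vertices and one marked neighbor above it. It has at most one below it, since two would have an unmarked least common ancestor. So a cluster has at most $b$ edges.

Cut each path of the instance at its first and last marked vertices, if it has any, and give each nonempty {\em piece} the weight of the whole path. This does not change the constraints. Each path yields at most two {\em local} pieces, each inside one cluster, and at most one {\em long} piece, which is a union of spines. The cuts take constant time per path using preorder numbers: a path leaves the component containing one endpoint through the lower marked neighbor exactly when its other endpoint is in that neighbor's subtree.

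Divide the local pieces of each cluster into as few lists of length at most $b$ as possible, and give each list its own copy of the cluster. These small instances have size $O(b)$ each and $O(m)$ in total. Pack them and the long pieces greedily into $O(m/b)$ {\em bundles} of size $O(b)$, where a long piece counts as one item. Each constraint belongs to the bundle holding its piece.

Finally, define
$$\lambda_j=\lceil b\,(3/4)^j\rceil\quad(j\ge0),\qquad \Lambda(j)=\lambda_0+\cdots+\lambda_{j-1}.$$
Note that $\lambda_{j+1}\le\lambda_j\le2\lambda_{j+1}$ and $\Lambda(j)\le4b+j$.

\begin{lemma}\label{rounds}
There is a number $D=O(b)$ and a process that works in rounds $j=0,1,\ldots$, starting from $\Delta_0=A$. In round $j$ it presents a list of affine functions with positive costs. It then receives a cell $\Delta_{j+1}\subseteq\Delta_j$ that resolves functions making up at least half the total cost, together with their signs. Whichever cells it receives, the following hold.
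\begin{enumerate}
\item[(a)] At the start of round $j$, each spine has a nonempty set of {\em surviving} edges that, at every point of $\Delta_j$, includes a heaviest edge of that spine. There are $O(\lambda_jm/b)$ survivors in all.
\item[(b)] The list in round $j$ has length $O(\lambda_jm/b)$. The round can be performed, and later undone, in time $O(d\lambda_jm/b)$.
\item[(c)] After $D$ rounds we can list, in time $O(m)$, an edge of each piece that is heaviest on that piece at every point of $\Delta_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
To compare two edges we put the difference of their weights on the list, and we break ties by edge number. The outcome of a resolved comparison is correct at every point of every later cell. There are three phases, and in the first two all costs are~1.

In the first phase, all skeleton edges start as survivors. In each round we pair up the survivors within each spine and discard the lighter edge of every resolved pair. If the number of survivors exceeds the number of spines by $X$, there are at least $X/2$ pairs, so $X$ falls by at least a quarter. This proves (a). After $O(\log m)$ rounds each spine has one survivor.

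In the second phase we sort these $O(m/b)$ survivors with Batcher's network~\cite{Bat}. It has $O(\log^2m)$ layers of $O(m/b)$ comparisons, and each layer is completed in $O(\log m)$ rounds. The phase therefore takes $O(b)$ rounds.

In the third phase we run the algorithm of Lemma~\ref{maxima} on the local pieces of each bundle, keeping all $O(m/b)$ runs in progress together. Each run executes at most $\tau=O(b)$ instructions. In every round, each unfinished run contributes one function to the list: the difference of two weights if its next instruction compares them, and otherwise the constant~1. If the run has executed $i$ instructions, this function has cost $2^{\tau-i}$, as in Cole's method~\cite{Cole}. The runs whose functions are resolved advance by one instruction. The total cost starts at $O(m2^\tau)$, falls by at least a quarter per round, and is at least~1 until all runs finish. So this phase takes $O(\tau+\log m)=O(b)$ rounds.

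All later rounds have empty lists and leave the cell unchanged. We allocate memory for all phases in advance, and log the changes made in each round so that they can be undone. This gives (b). For (c), the third phase provides the answers for local pieces. For long pieces, contract each spine to its survivor and apply Lemma~\ref{maxima} with the order found in the second phase.
\end{proof}

\subsection{Linear Time Spanning Tree Algorithm}

We now describe a recursive algorithm that takes an instance and a flat $A$ of dimension $k$, and returns a basis of the instance's constraints within $A$.

There are two base cases. If $k=0$, then $A$ is a single point. We use Lemma~\ref{maxima} to look for a constraint violated there, and return that constraint, or the empty set if there is none. If $m\le(d\log_2(m+2))^{cd}$, for a large absolute constant $c$, then $m=d^{O(d)}$. In this case we list the at most $m^2$ constraints and apply Lemma~\ref{explicit}, in time $d^{O(d)}m$.

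Otherwise we partition the instance as above and choose a prime $M=O(b)$ with
$$M\ge2(\Lambda(D)+b).$$
For large enough $c$ we have $M>d$, the running time of the scheduler of Lemma~\ref{sample} is $O(m)$, and $b\,|\Sigma|\le m$. We distribute the bundles as evenly as possible among the labels. The bundles with a given label form its {\em group}, which has size $O(m/|\Sigma|)$.

The algorithm maintains the state of the process of Lemma~\ref{rounds} after some number $j$ of rounds, with its cells $\Delta_0\supseteq\cdots\supseteq\Delta_j$. It also maintains a growing set $K$ of constraints of the instance, and the point $q=\opt(K)$. If $q$ is ever $\infty$, it stops at once and returns a basis of $K$.

Given a set of selected labels, we form a {\em reduced instance} from three parts:
\begin{itemize}
\item the skeleton, with all non-surviving edges contracted, together with the long pieces in the selected groups;
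\item the cluster copies and local pieces in the selected groups; and
\item the inequality $g\ge0$ for each wall $g$ of $\Delta_j$.
\end{itemize}
Apart from the wall inequalities, every constraint of the reduced instance is a constraint of the original one. A point of $A$ that satisfies the reduced instance lies in the closure $\overline\Delta_j$. By Lemma~\ref{rounds}(a) and continuity, such a point satisfies {\em all} constraints of the selected groups, including those involving contracted edges.

To {\em probe} a function $g$ that is nonconstant on $A$, we recursively find a basis of the reduced instance within the flat $A\cap\{g=0\}$. The optimum of this basis in that flat is the {\em result} of the probe. We add the members of the basis to $K$, omitting any wall inequalities, and recompute $q$ by Lemma~\ref{explicit}.

The complete algorithm is as follows.

\begin{enumerate}
\item Set $K=\emptyset$, $j=0$, and $\Delta_0=A$.
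\item While at least $\lambda_j$ slots are unused, play one turn:
\begin{enumerate}
\item Take a block of $\lambda_j$ slots, let the scheduler select labels, and form the reduced instance.
\item Probe every wall of $\Delta_j$.
\item If $q\notin\Delta_j$, undo round $j-1$, decrease $j$ by one, and go to~(e).
\item Run the procedure of Lemma~\ref{locate} on $\Delta_j$ and the list for round $j$. Answer each query $g$ by probing $g$ and then giving the sign of $g(q)$. Abandon the procedure if, after a probe, $q$ lies outside $\Delta_j$, or $g(q)=0$, or $q$ disagrees with an earlier answer of this turn. If the procedure finishes, perform round $j$ with the cell it returns and increase $j$ by one. (For an empty list, simply set $\Delta_{j+1}=\Delta_j$ and increase $j$.)
\item Report to the scheduler the best finite result of this turn's probes, if there is one.
\end{enumerate}
\item If $j\ge D$, add to $K$ the constraint between each piece and the edge listed for it by Lemma~\ref{rounds}(c).
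\item Return a basis of $K$.
\end{enumerate}

The test in step 2(d) ensures that the procedure only receives answers consistent with some actual point of $\Delta_j$. Lemmas \ref{locate} and~\ref{rounds} therefore apply even when the search has strayed from the optimum.

\begin{lemma}\label{correct}
The algorithm returns a basis of the constraints of the instance.
\end{lemma}

\begin{proof}
By induction on $k$, the recursive calls are correct. Let $C$ be the set of all constraints, and let $q^*$ be the optimum of the final set $K\subseteq C$. If $q^*=\infty$, or if $q^*$ satisfies $C$, then $q^*=\opt(C)$ and we are done. Suppose for a contradiction that neither holds. Then $q^*\prec\opt(C)$, because optima are unique. We will show that the search nevertheless locates $q^*$.

Call a turn {\em bad} if it reports a point $p_t\preceq q^*$, and {\em good} otherwise. Fix a basis of $C$. The point reported in a bad turn violates one of its at most $d+1$ members. Each member belongs to some group, and is satisfied by every point reported when that group's label is selected. By Lemma~\ref{sample}(i), the blocks of the bad turns have total length at most $M/6$.

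Now consider a good turn that starts with cell $\Delta_j$. Let $g$ be probed in this turn, and let $q$ be the optimum of $K$ at any time after that probe. We claim that
\begin{equation}\label{miss}
\mbox{the segment from $q$ to $q^*$ does not meet $\overline\Delta_j\cap\{g=0\}$.}
\end{equation}
Both ends of the segment lie in $P\cap A$ and satisfy the constraints that the probe added to $K$. A point $z$ of the intersection would satisfy these constraints and also the wall inequalities, hence the entire basis found by the probe. The result of the probe would then be at least as good as $z$. But $q\preceq q^*$, since $K$ only grows, and so $z\preceq q^*$. The turn would be bad. This proves~(\ref{miss}).

Applied to the walls, (\ref{miss}) shows that after step 2(b) the segment never meets the boundary of $\Delta_j$. So from then on $q$ and $q^*$ are both inside $\Delta_j$ or both outside it. If they are outside, the turn undoes a round. If they are inside, the whole segment is inside, and (\ref{miss}) shows that every function probed in step 2(d) has the same nonzero sign at $q$ and at $q^*$. The procedure is then not abandoned, and it behaves exactly as it would for the unknown point $q^*$. Thus the turn performs a round, and $q^*\in\Delta_{j+1}$.

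Let $v$ be the largest index at most $j$ with $q^*\in\Delta_v$, and define the potential
$$\Psi=\Lambda(v)-\bigl(\Lambda(j)-\Lambda(v)\bigr).$$
Initially $\Psi=0$. A good turn increases $\Psi$ by $\lambda_j$ if $v=j$, and by $\lambda_{j-1}\ge\lambda_j$ if $v<j$. In either case it gains at least the length of its block. Any turn performs or undoes at most one round, so it decreases $\Psi$ by at most $2\lambda_j$, twice the length of its block. At least $M-b$ slots are used. Hence, at the end of the loop,
$$\Lambda(v)\ge\Psi\ge(M-b)-3\cdot\frac M6\ge\Lambda(D).$$
It follows that $j\ge v\ge D$ and $q^*\in\Delta_D$. So for each piece, step~3 adds to $K$ the constraint for an edge that is heaviest on that piece at $q^*$. As $q^*$ satisfies $K$, it satisfies all of $C$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a spanning tree of a graph with $m$ edges, whose weights are affine functions of $d$ parameters. Among the parameter settings for which $T$ is a minimum spanning tree, we can find the one closest to a given point, or one minimizing a given linear function within a given box, in deterministic time $d^{O(d)}m$. If there is no such setting, we find at most $d+1$ swaps whose constraints already have no solution in the domain.
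\end{theorem}

\begin{proof}
We run the algorithm with $A=\R^d$ and compute the optimum of the returned basis. By Lemma~\ref{correct}, only the time bound remains to be shown.

Consider one call, of size $m$, that is not a base case. In a turn with block length $\lambda$ and selected labels $\Sigma_t$, the reduced instance has size
$$O\bigl(\lambda m/b+|\Sigma_t|\,m/|\Sigma|+d\bigr)$$
and can be built in $O(d)$ time per item. The block lengths sum to at most $M=O(b)$, so by Lemma~\ref{sample}(ii) these sizes sum to $O(d^5m)$. Each turn makes $d^{O(1)}$ probes. The recursive calls therefore have total size $d^{O(1)}m$.

Apart from probes, steps 2(c) and 2(d) take time $d^{O(d)}\lambda m/b$ per turn, by Lemmas \ref{locate} and~\ref{rounds}(b), and hence $d^{O(d)}m$ in total. During the loop $K$ has $d^{O(1)}M$ members and changes $d^{O(1)}M$ times, so maintaining $q$ takes time $d^{O(d)}M^2\le d^{O(d)}m$. The partition, the scheduler, and steps 3 and~4 also take time $d^{O(d)}m$.

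By induction, a call on a flat of dimension $k$ takes time at most $c_km$, where $c_0=d^{O(1)}$ and
$$c_k=d^{O(1)}c_{k-1}+d^{O(d)}.$$
Thus $c_d=d^{O(d)}$.
\end{proof}

\begin{corollary}\label{unique}
In deterministic time $d^{O(d)}m$, and so in time $O(m)$ for any constant number of parameters, we can find a setting for which $T$ is the unique minimum spanning tree, or determine that none exists.
\end{corollary}

\begin{proof}
Suppose first that the weights have no constant terms, as in~\cite{Epp}. By scaling, any set of inequalities $w_e(p)<w_f(p)$ is solvable exactly when the corresponding inequalities $w_e(p)+1\le w_f(p)$ are. So we add 1 to the weight of every tree edge and find the solution closest to the origin. If there are constant terms, we first multiply them by a new parameter $p_0$ and include the inequality $p_0\ge1$, and afterwards divide the solution by $p_0$.
\end{proof}

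For weights without constant terms, the solution found in this proof, scaled to unit length, maximizes the smallest difference $w_f(p)-w_e(p)$ over all swaps. This difference is the gap between $T$ and the second best spanning tree.

\section{Other Optimal Subgraph Problems}

Lemma~\ref{sample} and the backtracking argument do not depend on spanning trees. Define an {\em example} to be a finite set of non-strict affine inequalities on $\R^d$, possibly exponentially many, given by a {\em checker}. This is a deterministic routine that examines a point $p$ only by asking for the signs of affine functions at $p$. It either returns an inequality of the example that $p$ violates, or confirms that there is none.

For instance, the condition that a given route be a shortest path in an acyclic network has a checker taking $O(d)$ time per edge. It runs the usual dynamic program with distances stored as affine functions, and if it finds a shorter path, it returns the inequality between the two path lengths.

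\begin{theorem}\label{examples}
Given $N$ examples whose checkers each use at most $\tau$ instructions and memory cells, we can find the optimum and a basis of their union in deterministic time $d^{O(d)}N\tau+(d\tau)^{O(d)}$.
\end{theorem}

\begin{proof}
Choose $b=\Theta(\tau+d+\log N)$ and merge the examples into $N_0=O(1+N\tau/b)$ bundles, each with a checker of at most $b$ instructions. A wall inequality will count as one further bundle. We use the algorithm of the previous section with these changes.
\begin{itemize}
\item The process of Lemma~\ref{rounds} has only its third phase, which now runs the checkers, and $\lambda_j=1$ for all $j$.
\item A reduced instance consists of the selected groups and the wall inequalities.
\item Step~3 adds to $K$ every inequality returned by a checker.
\item The only base case is $k=0$, in which we run all the checkers.
\end{itemize}
No call has more than $N_0+d(d+1)$ bundles, so all calls can use the same $D=O(b)$ and the same prime $M=O(b)$, with $M>d$ and $M\ge2(D+b)$.

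The proof of Lemma~\ref{correct} is unchanged up to the conclusion that $q^*\in\Delta_D$. The simulated runs are then the runs of the checkers at $q^*$. Any inequality they returned would be violated by $q^*$ and yet belong to $K$. So none was returned, and $q^*$ satisfies every example, which is the required contradiction.

A call on $N'$ bundles takes time $d^{O(d)}N'b+b^{O(d)}$ apart from recursion. Its groups have at most $N'/|\Sigma|+1$ bundles each. It therefore makes $d^{O(1)}b$ recursive calls, on $d^{O(1)}N'+b^{O(d)}$ bundles in total. Summing over the $d$ levels of recursion gives time $d^{O(d)}N_0b+b^{O(d)}$. The stated bound follows because $(\log N)^{O(d)}\le d^{O(d)}N$.
\end{proof}

\section{Conclusions}

For any fixed number of parameters, finding the best setting that makes a given tree minimum takes, in the worst case, only a constant factor more time than checking a single setting.

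That constant is large, and the randomized algorithms~\cite{Epp,CHJ} remain the practical choice. We have not matched the exponent in Chan's $d^{(1/2+o(1))d}m$ bound for explicit linear programs~\cite{ChanLP}. Is there a deterministic reduction from our problem to explicit linear programs, with $d^{O(1)}m$ overhead and $d^{O(1)}m$ constraints in total? Our recursion loses a polynomial factor in each dimension, so it does not give one.

Theorem~\ref{examples} is useful only when the examples are small compared to their number, and it gives no linear bound for a single large shortest path instance. It would also be interesting to know which other applications of Chan's technique for implicit linear programs~\cite{CHJ} can be made deterministic by means of Lemma~\ref{sample}.

\begin{thebibliography}{99}
\small

\bibitem{Bat} K.~E. Batcher. Sorting networks and their applications. {\em Proc. AFIPS Spring Joint Computer Conf.}, 307--314, 1968.

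\bibitem{ChanLP} T.~M. Chan. Improved deterministic algorithms for linear programming in low dimensions. {\em ACM Trans. Algorithms} 14(3), 2018.

\bibitem{CHJ} T.~M. Chan, S.~Har-Peled, and M.~Jones. Optimal algorithms for geometric centers and depth. {\em SIAM J. Comput.} 51, 2022. arXiv:1912.01639.

\bibitem{CM} B.~Chazelle and J.~Matou\v{s}ek. On linear-time deterministic algorithms for optimization problems in fixed dimension. {\em J. Algorithms} 21:579--597, 1996.

\bibitem{CG} B.~Chor and O.~Goldreich. On the power of two-point based sampling. {\em J. Complexity} 5:96--106, 1989.

\bibitem{Cla} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. {\em J. ACM} 42:488--499, 1995.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. {\em Discrete Comput. Geom.} 4:387--421, 1989.

\bibitem{Cole} R.~Cole. Slowing down sorting networks to obtain faster sorting algorithms. {\em J. ACM} 34:200--208, 1987.

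\bibitem{DRT} B.~Dixon, M.~Rauch, and R.~E. Tarjan. Verification and sensitivity analysis of minimum spanning trees in linear time. {\em SIAM J. Comput.} 21:1184--1192, 1992.

\bibitem{Epp} D.~Eppstein. Setting parameters by example. {\em SIAM J. Comput.} 32:643--653, 2003. arXiv:cs/9907001.

\bibitem{FRPU} U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal. Computing with noisy information. {\em SIAM J. Comput.} 23:1001--1018, 1994.

\bibitem{Fre} G.~N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. {\em SIAM J. Comput.} 14:781--798, 1985.

\bibitem{GH} I.~Gholami and M.~Hajiaghayi. Linear minimum cut and near-linear single-source shortest paths. arXiv:2611.34911, 2026.

\bibitem{Hag} T.~Hagerup. An even simpler linear-time algorithm for verifying minimum spanning trees. {\em Proc. WG 2009}, LNCS 5911, 178--189, 2010.

\bibitem{King} V.~King. A simpler minimum spanning tree verification algorithm. {\em Algorithmica} 18:263--270, 1997.

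\bibitem{Kom} J.~Koml\'os. Linear verification for spanning trees. {\em Combinatorica} 5:57--65, 1985.

\bibitem{Meg83} N.~Megiddo. Applying parallel computation algorithms in the design of serial algorithms. {\em J. ACM} 30:852--865, 1983.

\bibitem{Meg84} N.~Megiddo. Linear programming in linear time when the dimension is fixed. {\em J. ACM} 31:114--127, 1984.

\bibitem{Mei} S.~Meiser. Point location in arrangements of hyperplanes. {\em Inform. and Comput.} 106:286--303, 1993.

\end{thebibliography}
\end{document}
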